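# A short proof that double switches connect the Hamiltonian cycles of a rectangular grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazazi proved that any two Hamiltonian cycles of the $m\times n$ grid graph, $m\le n$, are joined by at most $mn^2$ valid double-switch moves. We give a short, self-contained proof using the height function of a 2-factor. It improves the bound to $mn(m+10)/8$. We also show that the diameter of the reconfiguration graph is $m^2n/8-m^3/24+O(mn)$.

## 1. Introduction

Let $G$ be the $m\times n$ grid graph, with $2\le m\le n$. A *box* is a unit square face of $G$. A *2-factor* is a spanning subgraph in which every vertex has degree 2.

A box is *switchable* in a 2-factor $F$ if exactly two of its sides lie in $F$ and these sides are parallel. *Switching* the box replaces them by its other two sides, which gives another 2-factor. A *valid double-switch move*, or *valid move*, is a pair of consecutive switches that takes a Hamiltonian cycle to a Hamiltonian cycle. The reverse of a valid move is valid.

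### Previous results

Nishat and Whitesides [4] showed that two special valid moves, flips and transposes, connect the restricted class of 1-complex Hamiltonian cycles. Kazazi [1, 2] proved the general theorem: **any two Hamiltonian cycles of $G$ are joined by at most $mn^2$ valid moves.** His Theorem 2.1 in [1] also allows a common boundary edge to be kept fixed (the case of "e-cycles").

Kazazi's is the only proof I know of. It brings a cycle to a canonical form one concentric rectangle at a time. The required moves are found by a long case analysis of structures called cookies, fat paths and turns. Widths 3 and 4 are taken from Nishat's thesis [3].

### What is new

The main contribution is a short proof of the following stronger form of Kazazi's theorem.

**Theorem A.** *Any two Hamiltonian cycles $H,K$ of $G$ are joined by at most $mn(m+10)/8$ valid moves. If a boundary edge $e$ of $G$ lies in both $H$ and $K$, the moves can be chosen so that the box containing $e$ is never switched.*

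Since $m\ge2$, we have $mn(m+10)/8\le m^2n\le mn^2$.

The proof assigns heights to the boxes and has two steps.

1. Switch a leftmost or bottommost box of extreme height, and then its neighbour. This move is valid, and repeating it flattens the height function.
2. Join any two flat cycles by an exchange argument.

Section 2 contains the whole proof of the bound, for all widths and parities. Section 3 adds the fixed edge. Section 4, which is not needed for Theorem A, shows that the method is asymptotically optimal.

**Theorem B.** *If $mn$ is even, the largest distance between two Hamiltonian cycles of $G$, measured in valid moves, is $m^2n/8-m^3/24+O(mn)$. The implied constant is absolute.*

The tools are classical. The height function is that of the six-vertex model [8], and working at an extreme height is familiar from Thurston's treatment of tilings [6]. Umans and Lenhart [7] merged the cycles of a 2-factor by switches. Sheffield [5] used this same height function to connect 2-factors by single switches and to find Hamiltonian cycles, and he proposed Markov chains for sampling them. Step 2 is a form of the usual exchange argument for spanning trees. The key observation here is Step 1 (Lemma 2). No result from these papers is assumed.

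## 2. The proof

### Splitting and merging

**Lemma 1.**

(a) *Switching a box in a Hamiltonian cycle gives a 2-factor with exactly two cycles. Each deleted edge joins one of these cycles to the other.*

(b) *Suppose a 2-factor has exactly two cycles, and a side of a switchable box joins one to the other. Then switching that box gives a Hamiltonian cycle.*

*Proof.* (a) Let the box be $abcd$, with $ab$ and $cd$ in the cycle. Deleting these two edges leaves two disjoint paths, each from $\{a,b\}$ to $\{c,d\}$. They cannot join $a$ to $c$ and $b$ to $d$, because the first path and the diagonal $ac$ would form a closed curve separating $b$ from $d$. So they join $a$ to $d$ and $b$ to $c$, and the new edges close them into two cycles.

(b) The joining side is not in the 2-factor, so the two sides meeting it are, one in each cycle. Deleting them leaves two paths, which the new edges join into one cycle. ∎

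### Heights

Since $G$ is bipartite and Hamiltonian, $mn$ is even. Place $G$ on the vertex set $\{0,\dots,p-1\}\times\{0,\dots,q-1\}$, where $\{p,q\}=\{m,n\}$ and **$q$ is even**.

For $-1\le i\le p-1$ and $-1\le j\le q-1$, the *cell* $[i,j]$ is the unit square with lower left corner $(i,j)$. Thus the cells are the boxes together with a surrounding *frame*. A cell is *even* or *odd* according to the parity of $i+j$. Two cells are *neighbours* if they share a side.

Let $F$ be a 2-factor. For a side $f$ of a cell, put $s(f)=1$ if $f\in F$, and $s(f)=-1$ otherwise. Define the *height* $h=h_F$ on cells by $h[-1,-1]=0$ and the following rule. If an even cell $A$ and an odd cell $B$ share the side $f$, then

$$
h(A)-h(B)=\begin{cases}\ \ \ s(f)&\text{if $f$ is horizontal,}\\ -s(f)&\text{if $f$ is vertical.}\end{cases}\tag{1}
$$

The cells form a rectangular array, so $h$ is well defined provided the increments sum to zero around each vertex $v$ of $G$. Walk through the four cells around $v$, in the direction in which horizontal sides are crossed from odd to even. Vertical sides are then crossed from even to odd, so the increment across each side $f$ is $s(f)$. The sum is zero because $v$ has degree 2 in $F$.

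Three facts follow directly from (1).

**(H1)** Neighbours differ in height by 1, and the height of a cell has the parity of the cell. The function $h_F$ determines $F$.

**(H2)** A box is switchable exactly when it is a *peak* (higher than all four neighbours) or a *pit* (lower than all four). Even peaks and odd pits have their horizontal sides in $F$. Odd peaks and even pits have their vertical sides in $F$. Switching lowers a peak by 2 or raises a pit by 2, and changes no other height.

**(H3)** No side shared by two frame cells lies in $F$. So the heights on the frame do not depend on $F$, and they are as follows.

| Part of the frame | Even cells | Odd cells |
|---|:-:|:-:|
| left column | $0$ | $1$ |
| bottom row and top row | $0$ | $-1$ |
| right column, $p$ even | $0$ | $1$ |
| right column, $p$ odd | $-2$ | $-1$ |

For a Hamiltonian cycle $H$, define the nonnegative integer

$$
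\Phi(H)=\frac12\sum_{X\text{ an even box}}|h_H(X)|.
$$

Call $H$ *flat* if $\Phi(H)=0$.

### Step 1: flattening

**Lemma 2.** *If $H$ is not flat, some valid move decreases $\Phi$ by 1.*

*Proof.* Among the heights of boxes, let $t$ have the largest absolute value, and let $\sigma=\pm1$ be its sign. Since $H$ is not flat, $|t|\ge2$. By (H3), $|h|\le|t|$ on the frame too. So the boxes of height $t$ are all peaks if $t>0$, and all pits if $t<0$. They also have the same parity. By (H2), one of the following holds.

* They all have their vertical sides in $H$. Let $X$ be a leftmost one, and let $Y$ be the cell immediately to its left.
* They all have their horizontal sides in $H$. Let $X$ be a bottommost one, and let $Y$ be the cell immediately below it.

Note that $t=-2$ falls under the first case and $t=2$ under the second. In both cases $h(Y)=t-\sigma$, and the common side of $X$ and $Y$ lies in $H$.

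*The cell $Y$ is a box.* Otherwise it lies in the left column or bottom row of the frame, so $|h(Y)|\le 1$ and $t=\pm2$. If $t=-2$, then $Y$ has height $-1$ and lies in the left column. If $t=2$, then $Y$ has height $1$ and lies in the bottom row. Both contradict (H3).

*No neighbour of $Y$ other than $X$ has height $t$.* These three cells lie further left than $X$ in the first case, and further down in the second. By the choice of $X$, none is a box of height $t$. A frame cell can have height $t$ only if $t=-2$ and the cell is in the right column. But then we are in the first case, and the right column is not to the left of $X$.

Hence these three neighbours have height $t-2\sigma$. After we switch $X$, so does $X$, and therefore $Y$ is switchable. The common side of $X$ and $Y$ has just been deleted, so it joins the two resulting cycles by Lemma 1(a). Switching $Y$ gives a Hamiltonian cycle by Lemma 1(b).

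Exactly one of $X,Y$ is even. Its height was a nonzero even number and has moved 2 towards zero. ∎

Here is the move on a $4\times4$ grid, with all heights shown. The box $X$ is in the centre and $Y$ is below it.

```
 0  -1   0  -1   0            0  -1   0  -1   0
   +---+   +---+                +---+   +---+
 1 | 0 | 1 | 0 | 1            1 | 0 | 1 | 0 | 1
   +   +---+   +                +   +   +   +
 0 | 1   2   1 | 0    --->    0 | 1 | 0 | 1 | 0
   +   +---+   +                +   +---+   +
 1 | 0 | 1 | 0 | 1            1 | 0  -1   0 | 1
   +---+   +---+                +---+---+---+
 0  -1   0  -1   0            0  -1   0  -1   0
```

### Step 2: exchange

**Lemma 3.** *Let $H,K$ be flat Hamiltonian cycles, and let $D$ be the set of boxes on which $h_H\ne h_K$. Then $H$ can be transformed into $K$ by $|D|/2$ valid moves that switch only boxes of $D$.*

*Proof.* The two height functions agree on the frame and on all even cells. So each box of $D$ is odd, and each of its neighbours has the same height for $H$ as for $K$. That height differs by 1 from both heights of the box, so it is their average. Hence every box of $D$ is switchable in $H$, and switching it gives it its height in $K$.

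If $D$ is empty, then $H=K$. Otherwise switch any $X\in D$. By Lemma 1(a), this gives a 2-factor $F$ with two cycles. Since $K$ is connected and spanning, some edge $f$ of $K$ joins these cycles.

As $f\in K\setminus F$, rule (1) shows that $h_F$ and $h_K$ differ on a cell $Y$ with side $f$. Thus $Y\in D\setminus\{X\}$. The boxes $X$ and $Y$ are both odd, so they share no side, and $Y$ is still switchable in $F$.

By Lemma 1(b), switching $Y$ gives a Hamiltonian cycle. This cycle is flat, and its heights differ from those of $K$ exactly on $D\setminus\{X,Y\}$. The lemma follows by induction. ∎

### Counting the moves

Let $H,K$ be any two Hamiltonian cycles. Flatten both by Lemma 2, join the results by Lemma 3, and reverse the moves that flattened $K$. This transforms $H$ into $K$. There are at most $mn/2$ odd boxes, so the number of moves is at most

$$
\Phi(H)+\Phi(K)+mn/4.\tag{2}
$$

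Let $d(X)$ be the least number of steps between neighbouring cells needed to reach the frame from the box $X$. By (H1) and (H3),

$$
|h(X)|\le d(X)+2.\tag{3}
$$

The boxes form $m-1$ parallel lines of $n-1$ boxes each. The $k$-th line contains at most $n/2$ even boxes, and $d\le\min(k,m-k)$ on it. Hence

$$
\Phi\le\frac n4\sum_{k=1}^{m-1}\bigl(\min(k,m-k)+2\bigr)\le\frac n4\Bigl(\frac{m^2}4+2m\Bigr)=\frac{mn(m+8)}{16}.
$$

So (2) is at most $mn(m+10)/8\le mn^2$. This proves the first assertion of Theorem A, and with it Kazazi's theorem. ∎

## 3. Keeping a boundary edge

Let $e$ be a boundary edge lying in both $H$ and $K$, and let $Z$ be the box containing it. We first position the grid.

* If $m$ and $n$ are both even, rotate the grid so that $e$ is on the left side.
* Otherwise $p$ is odd. The left–right reflection sends column $i$ of boxes to column $p-2-i$, so we may assume that $Z$ is in an even-numbered column. Then $e$ is not on the right side. If $e$ is on the top or bottom, then $Z$ is even, because $q$ is even.

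Thus either $e$ is on the left side, or $e$ is horizontal and $Z$ is even. Apply (1) across $e$ and use (H3). This shows that $h(Z)$ is the same for all 2-factors containing $e$, and equals $0$ or $1$.

The move in Lemma 2 switches boxes of heights $t$ and $t-\sigma$, where $|t|\ge2$. So it can involve $Z$ only if $t=2$ and $Y=Z$. In that event, take instead a *topmost* box of height 2 as $X$, and the cell above it as $Y$. The proof of Lemma 2 applies upside down, because (H3) gives the same values for the top and bottom rows. Both new boxes lie in rows above $Z$.

Hence $H$ and $K$ can be flattened in the same number of moves without switching $Z$. The two flat cycles contain $e$, so they give $Z$ the same height, and Lemma 3 does not switch $Z$ either. This completes the proof of Theorem A. ∎

## 4. The asymptotic diameter

For the lower bound in Theorem B, we construct cycles that nearly attain (3).

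**Lemma 4.** *Let $p,q\ge2$ with $q$ even, and let $\sigma=\pm1$. The $p\times q$ grid has a Hamiltonian cycle with $\sigma h(X)\ge d(X)-6$ for every box $X$.*

*Proof.* By (3), the inequality holds automatically when $d(X)\le2$. So if $\min(p,q)\le5$, any Hamiltonian cycle will do. One exists because $q$ is even: snake through the rows and return along the first column.

Now let $p,q\ge6$. By induction, take a suitable cycle $H'$ on the central $(p-4)\times(q-4)$ grid, whose lower left vertex is $(2,2)$. The remaining vertices lie on two concentric rectangular cycles, an outer one $O$ and an inner one $I$.

The cycle $I$ has two perfect matchings. If $\sigma=1$, let $M$ be the one containing $(1,2)(1,3)$. If $\sigma=-1$, let $M$ be the other, which contains $(1,1)(1,2)$ and $(2,1)(3,1)$. Each edge $uv\in M$ is opposite, in a box, to an edge $u'v'$ of $O$, and these edges of $O$ are distinct. Replace each such $u'v'$ by the path $u'uvv'$. This turns $O$ into a cycle $W$ through all vertices of $O$ and $I$. Let $F=W\cup H'$.

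The cell $[-1,1]$ has height 0. Going from it to $[1,1]$ crosses the sides $(0,1)(0,2)$ and $(1,1)(1,2)$. Only the first lies in $F$ if $\sigma=1$, and only the second if $\sigma=-1$. So (1) gives $h_F[1,1]=2\sigma$.

Now $[1,1]$ is the lower left frame cell of the central grid, and translation by $(2,2)$ preserves parity. Hence $h_F=h_{H'}+2\sigma$ on the boxes of the central grid. On these boxes $d$ has also increased by 2, so the inequality holds there. All other boxes have $d\le2$.

Finally, $H'$ contains both edges of the central grid at its corner $(2,2)$. So the box $[1,2]$ if $\sigma=1$, or $[2,1]$ if $\sigma=-1$, is switchable, with one side in $W$ and one in $H'$. Switching it gives a Hamiltonian cycle by Lemma 1(b), and changes the height of no box of the central grid. ∎

*Proof of Theorem B.* Let $S=\sum_X d(X)$, summed over all boxes. For $1\le k\le m/2$, the boxes with $d\ge k$ form a rectangle with side lengths $m+1-2k$ and $n+1-2k$. Therefore

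$$
S=\sum_{1\le k\le m/2}(m+1-2k)(n+1-2k)=\frac{m^2n}4-\frac{m^3}{12}+O(mn).
$$

In each such rectangle, the numbers of even and odd boxes differ by at most one. So (3) gives $\Phi\le S/4+O(mn)$. By (2), any two Hamiltonian cycles are at distance at most $S/2+O(mn)$.

Conversely, for the two cycles given by Lemma 4 with $\sigma=1$ and $\sigma=-1$, the sums $\sum_X h(X)$ differ by at least $2S-12mn$. A move changes this sum by at most 4, so the two cycles are at distance at least $S/2-3mn$. ∎
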